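\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[includehead,includefoot,margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\GM}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\git}{/\!/}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SO}{\mathrm{SO}}
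\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title[Actions with two-dimensional quotients]{Reductive group actions
on real and complex affine spaces with two-dimensional quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 14L30,
14P05.\\ \mbox{\hspace{11pt}}{\it Key words}: Fixed point problem,
linearization, compact group actions, real forms, Luna stratification.}

\begin{abstract}
We prove that every action of a reductive group on a complex affine
space, or on a real form of it, whose algebraic quotient has dimension
at most two has a fixed point. This extends a theorem of Kraft and Luna
on one-dimensional quotients. For semisimple groups and for connected
compact real groups, we show that a two-dimensional quotient is
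isomorphic, together with its Luna stratification, to the quotient of
the tangent representation. We deduce a linearization criterion. It
implies that a polynomial action of cohomogeneity two of a connected
compact Lie group is polynomially conjugate to a linear one whenever the
group is a torus or the tangent representation is irreducible.
\end{abstract}

\maketitle

\section*{Introduction}

Two classical questions on an action of a reductive group $G$ on the
affine space $\Af^n$ are whether it has a fixed point, and whether it is
linear in suitable coordinates \cite{Kr96}. A natural measure of the
size of such an action is the dimension of the quotient $\Af^n\git G$.
If the quotient is a point, the action is linearizable by Luna's slice
theorem \cite{Lu73}. If it is a curve, there is a fixed point by a
theorem of Kraft and Luna, and this is the starting point of the theory
of Kraft and Schwarz \cite{KS92}, which describes all these actions, the
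non-linearizable ones included. If the quotient is a surface, Gurjar,
Koras and Russell \cite{GKR08} proved that it is the quotient of the
plane by a finite group. The actions themselves are understood in
special cases, notably for $\GM$ acting on $\Af^3$ \cite{KKMR97,KR97},
but we know of no earlier result on their fixed points which is valid
for all $G$ and all $n$. For larger quotients, the linearization problem
contains the cancellation problem, which has a negative answer in
dimension four \cite{OA26} and is open in dimension three \cite{ADWW26}.

Over the real numbers these questions concern in particular polynomial
actions of compact Lie groups on $\RR^n$. Dubouloz and Liendo \cite{DL}
described real affine varieties with an action of the circle
$\mathbb{S}^1$ by divisors on their quotients, a description extended to
all tori by Gillard \cite{Gi}, and they used it to linearize circle
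actions on $\Af^2_\RR$. Circle actions on $\Af^3_\RR$ are linearizable
by Koras and Russell \cite{KR13}. On $\Af^4_\RR$, where the quotient has
dimension three, this fails by Freudenburg and Moser-Jauslin
\cite{FM04,MJ}. On the topological side, Montgomery, Samelson and Yang
\cite{MSY56} showed that every smooth action of cohomogeneity two of a
connected compact Lie group on $\RR^n$ is topologically linear.

In this article we treat two-dimensional quotients for arbitrary $G$ and
$n$, over both fields. Our main results, Theorems~\ref{thm:structure},
\ref{thm:fixed}, \ref{thm:linear} and \ref{thm:compact}, give in
particular the following. A connected reductive $k$-group is said to have
\emph{anisotropic centre} if it has no non-trivial character defined
over $k$. Semisimple groups and connected compact real groups have this
property.

\begin{thm*}
Let $k=\RR$ or $\CC$, and let a reductive $k$-group $G$ act on a
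$k$-variety $X$ such that $X_\CC\simeq\Af^n_\CC$ and $\dim X\git G=2$.
\begin{enumerate}[(1)]
\item The fixed locus $X^G$ is isomorphic to $\Af^r_k$ for some $r\le2$.
In particular $G$ fixes a point $x_0\in X(k)$.
\item If $G$ is connected with anisotropic centre, then $X\git G$ is an
affine plane. Over $\CC$ it is isomorphic, together with its Luna
stratification, to the quotient of the representation $V=T_{x_0}X$.
\item The variety $X$ is equivariantly isomorphic to $V$ over $k$ in
each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is connected with anisotropic centre, the general orbit in $V$
is closed, and the vectors fixed by a general stabilizer form a plane;
\item $k=\RR$ and $G$ is a compact torus;
\item $k=\RR$, $G$ is connected and compact, and $V$ is irreducible.
\end{enumerate}
\end{enumerate}
\end{thm*}

The main observation is that, for a group with anisotropic centre, the
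dimension of the closed orbits drops strictly whenever one passes to a
smaller stratum. The fundamental classes modulo $2$ of the general
closed orbits would then produce cohomology in $X$, unless the
complement of the open stratum is acyclic. Acyclic plane curves are
classified by the theorems of Lin and Zaidenberg. The same argument,
applied a second time on this curve, shows that the stratified quotient
is a cone, and the fixed point lies over its vertex. To linearize the
action, it is then enough to lift the cone structure to $X$.

Several tools have antecedents. The Leray spectral sequence of the
quotient map is used for curves in \cite{KS92}, and the topology of
plane curves is used for $\GM$-actions in \cite{KR97}. Our proof that
the quotient is smooth follows Kempf's argument for representations
\cite{Ke80}. Linearizing by means of a commuting $\GM$-action is an idea
found in \cite{KP85,KS92}. We do not decide linearizability for every
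tangent representation: the remaining cases are indicated in
\S\ref{subsec:limits}.

The article is organized as follows. Section~\ref{sec:basic} collects
the known results that we use. Section~\ref{sec:structure} contains the
structure theorem and the fixed point theorem. The linearization
criterion is proved in Section~\ref{sec:linear}, and
Section~\ref{sec:examples} applies it to semisimple and compact groups.

\section{Basic facts on quotients and acyclic varieties}
\label{sec:basic}

Throughout, $k$ is $\RR$ or $\CC$. As in \cite{DL}, a real variety or
group is viewed as a complex one with a real structure $\sigma$. Points,
functions, divisors and orbits are those of the complex variety unless
we say otherwise, and topological notions refer to its complex points
with the Euclidean topology. A \emph{form of $\Af^n$} is a $k$-variety
which is isomorphic to $\Af^n$ over $\CC$. Reductive groups need not be
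connected. A $\GM$-action on an affine variety \emph{contracts it to a
point $v$} if it fixes $v$ and has positive weights on the ideal of $v$.

\subsection{Slices and strata}\label{subsec:slices}

Let a reductive group $G$ act on a smooth irreducible affine variety
$X$, with quotient $\pi:X\to Y=X\git G$. For $y\in Y$, choose a point
$x$ of the unique closed orbit in $\pi^{-1}(y)$, and put
\[
L=G_x,\qquad W=T_xX/T_x(Gx),\qquad d(y)=\dim Gx.
\]
The pair $(L,W)$, taken up to conjugation, is the \emph{slice
representation} at $y$. By Luna's slice theorem \cite{Lu73}, the points
$y\in Y$ and $0\in W\git L$ have a common \'etale neighbourhood over
which the $G$-varieties $X$ and $G\times^LW$ become isomorphic.

We call \emph{strata} the connected components of the subsets of $Y$ on
which the slice representation is constant. They are smooth, locally
closed and finite in number. If $W=W^L\oplus U$ as an $L$-module, the
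stratum of $y$ corresponds locally to
$W^L\times\{0\}\subset W^L\times U\git L$. We write $Y^\circ$ for the
open stratum, put $X^\circ=\pi^{-1}(Y^\circ)$, and call
$\Delta=Y\setminus Y^\circ$ the \emph{discriminant}.

Suppose that $Y$ is a surface and that $y$ lies on a one-dimensional
stratum. Then $\OO(U)^L=\CC[f]$ with $f$ homogeneous, and the local
model of $\pi$ is
\begin{equation}\label{eq:model}
(G\times^LU)\times\Af^1\longrightarrow\Af^2,\qquad
([g,u],s)\longmapsto(f(u),s),
\end{equation}
with discriminant $\{f=0\}$. In particular, every singular point of
$\Delta$ is a stratum.

\subsection{The cohomology sheaves of the quotient map}

Put $\HH^q=R^q\pi_*\FF$.

\begin{lem}\label{lem:sheaves}
Assume that $G$ is connected. Then $\HH^q$ is locally constant of finite
rank on each stratum. Its stalk at $y$ is zero for $q>d(y)$ and is $\FF$
for $q=d(y)$.
\end{lem}

\begin{proof}
By the slice theorem, $\pi$ is locally a product along each stratum. The
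origin of $W\git L$ has a basis of neighbourhoods whose preimages in $W$
are star-shaped, and whose preimages in $G\times^LW$ therefore retract
by deformation onto $G/L$. So the stalk at $y$ is $H^q(G/L,\FF)$.
Finally, $G/L$ is homotopy equivalent to the quotient of a maximal
compact subgroup of $G$ by one of $L$. This is a closed connected
manifold of real dimension $d(y)$.
\end{proof}

By Artin's vanishing theorem, a constructible sheaf on an affine variety
has no cohomology in degrees greater than the complex dimension. We also
need the following property of conic sheaves.

\begin{lem}\label{lem:conic}
Let $\RR_{>0}$ act on $\CC^r\times\CC^s$, trivially on the first factor
and diagonally with positive weights on the second. If a sheaf
$\mathcal F$ is locally constant on every orbit, then
\[
H^*(\CC^r\times\CC^s,\mathcal F)\simeq H^*(\CC^r\times\{0\},\mathcal F).
\]
\end{lem}

\begin{proof}
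A homeomorphism of $\CC^s$ makes all the weights equal to $1$. The
assertion is then \cite[Proposition~3.7.5]{KaS90}.
\end{proof}

\subsection{Acyclic varieties and plane curves}\label{subsec:known}

A variety is \emph{acyclic} if it has the integral homology of a point.
The coordinate ring of a smooth acyclic affine variety is factorial and
has only constant units \cite{Fu82}. By Smith theory \cite{Br72}, the
fixed locus of a torus acting on such a variety is again acyclic.

\begin{thm}\label{thm:known}
Let $G$ be a complex reductive group.
\begin{enumerate}[(i)]
\item \textup{(Luna, Kraft--Luna; see \cite[Chapter~II]{KS92})} If $G$
acts on a smooth acyclic affine variety $X$ with $\dim X\git G\le1$,
then $X^G$ is a point or an affine line.
\item \textup{(Gurjar--Koras--Russell \cite{GKR08})} If $G$ acts on
$\Af^n$ with two-dimensional quotient, then
$\Af^n\git G\simeq\Af^2/\Gamma$ for a finite subgroup
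$\Gamma\subset\mathrm{GL}_2(\CC)$.
\end{enumerate}
\end{thm}

\begin{thm}[Lin--Zaidenberg \cite{ZL83}, Zaidenberg \cite{Za85}; see
\cite{AZ13}]\label{thm:LZ}
A reduced, connected and simply connected curve in $\Af^2_\CC$ is given,
in suitable coordinates $a,b$, by an equation of one of the following
two kinds:
\begin{enumerate}[(I)]
\item $b\,P(a)=0$, where $P$ is a non-zero polynomial with simple roots;
\item $F(a,b)=0$, where $F$ is homogeneous for some positive weights of
$a$ and $b$.
\end{enumerate}
In particular, each of its irreducible components is homeomorphic to
$\CC$.
\end{thm}

We use four more facts on the plane. Real forms of $\Af^1$ and $\Af^2$
are trivial \cite{Ka75}. Finite group actions on $\Af^1_\CC$ and
$\Af^2_\CC$ are linearizable \cite{Ka79}. A closed curve in $\Af^2_k$
isomorphic to $\Af^1_k$ is a coordinate line \cite{AM75}. Lastly, the
automorphisms of $\Af^2_k$ which preserve a given singular curve form a
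linear algebraic $k$-group \cite[Theorem~1]{BS15}.

\section{Structure of the quotient and fixed points}
\label{sec:structure}

This section is devoted to the following theorem and to its application
to fixed points. By Theorem~\ref{thm:known}~(ii), the hypotheses on $X$
hold for every form of $\Af^n$ with two-dimensional quotient. The extra
generality is needed in \S\ref{subsec:fixed}.

\begin{thm}\label{thm:structure}
Let $G$ be a connected reductive $k$-group with anisotropic centre,
acting on a smooth contractible affine $k$-variety $X$. Assume that
$Y=X\git G$ is isomorphic over $\CC$ to $\Af^2/\Gamma$ for a finite
subgroup $\Gamma\subset\mathrm{GL}_2(\CC)$. Then the following hold:
\begin{enumerate}[(1)]
\item $Y\simeq\Af^2_k$, and there is a $\GM$-action on $Y$, defined over
$k$, which preserves every stratum and contracts $Y$ to a point
$v\in Y(k)$.
\item The closed orbit over $v$ is a fixed point $x_0\in X(k)$, and
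$X^G\simeq\Af^r_k$ for some $r\le2$.
\item Let $V=T_{x_0}X$. Over $\CC$, there is an isomorphism
$Y\simeq V\git G$ which sends $v$ to $0$ and preserves slice
representations. Under this identification, the $G$-varieties $X$ and
$V$ are isomorphic locally for the \'etale topology of
$Y\setminus\{v\}$.
\end{enumerate}
\end{thm}

\begin{conv}
Until the end of \S\ref{subsec:proof}, $G$ and $X$ are as in
Theorem~\ref{thm:structure}.
\end{conv}

\subsection{Invariant divisors and dimensions of closed orbits}

The next lemma is the only place where the hypothesis on the centre is
used.

\begin{lem}\label{lem:divisors}
Let $D\subset X$ be a $G$-stable prime divisor. Then $\pi(D)$ is a
curve, and some invariant function vanishes to order exactly one along
$D$. In particular, every fibre of $\pi$ has codimension at least two.
\end{lem}

\begin{proof}
Since $\OO(X)$ is factorial with constant units, $D$ is defined by a
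prime element $z$ which is semi-invariant, say of weight $\chi$. If
$\chi$ is trivial, then $z$ is the required invariant, and $\pi(D)$ is
its zero set in $Y$.

Otherwise $k=\RR$. The conjugate function $\bar z$ defines $\sigma(D)$
and has the conjugate weight $\bar\chi$. The character $\chi\bar\chi$ is
real, hence trivial. So $\bar\chi=\chi^{-1}$, which differs from $\chi$
because $G$ is connected. Thus $z$ and $\bar z$ are non-associate
primes, and the invariant $z\bar z$ has order one along $D$. Its zero
set in $Y$ is a curve and equals $\pi(D)\cup\sigma(\pi(D))$, so $\pi(D)$
is a curve.

The last assertion follows, since the irreducible components of a fibre
are $G$-stable.
\end{proof}

\begin{lem}\label{lem:plane}
We have $Y\simeq\Af^2_k$.
\end{lem}

\begin{proof}
It suffices to argue over $\CC$. We may assume that $\Gamma$ contains no
pseudo-reflection, so that $\Af^2\setminus\{0\}\to Y\setminus\{0\}$ is a
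finite \'etale cover. By Lemma~\ref{lem:divisors}, the open set
$X\setminus\pi^{-1}(0)$ is simply connected, so the restriction of $\pi$
to it lifts to this cover. The lift extends across $\pi^{-1}(0)$ and
gives inclusions $\OO(Y)\subset\OO(\Af^2)\subset\OO(X)$. An element of
$\OO(X)$ which is integral over $\OO(X)^G$ has a finite orbit, hence is
invariant. So $\OO(\Af^2)=\OO(Y)$.
\end{proof}

\begin{lem}\label{lem:drop}
Let $y\in Y$. Then $d(y')>d(y)$ for every point $y'$ which is close
enough to $y$ and does not lie on the stratum of $y$.
\end{lem}

\begin{proof}
Let $(L,W)$ be the slice representation at $y$, and let $L^0$ be the
identity component of $L$. The cone $W\git L$ is smooth at its vertex by
Lemma~\ref{lem:plane}, hence is an affine plane. We claim that the
finite morphism $\rho:W\git L^0\to W\git L$ is an isomorphism.

Suppose that $\rho$ is ramified along an irreducible curve $E$, and put
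$C=\rho(E)$. The preimage of $C$ in $W$ is a hypersurface which maps
onto $\rho^{-1}(C)$, so one of its components $D_W$ dominates $E$. The
equation of $C$ has order $e\ge2$ along $D_W$. The varieties $E$, $C$
and $D_W$ are stable under scaling, so they contain the origin. Through
the slice theorem, $D_W$ therefore gives a $G$-stable prime divisor of
$X$ along which the order of every invariant is a multiple of $e$. This
contradicts Lemma~\ref{lem:divisors}. By purity of the branch locus,
$\rho$ is \'etale. As there is only one point over the vertex, the claim
follows.

Comparing linear invariants, we get $W^{L^0}=W^L$. Writing
$W=W^L\oplus U$, we see that every non-zero $u\in U$ has an orbit of
positive dimension. A point $y'$ as in the statement corresponds to a
closed orbit $L(w+u)$ with $w\in W^L$ and $u\ne0$, and then
$d(y')=d(y)+\dim Lu$.
\end{proof}

\subsection{The topology of the discriminant}

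We use twice the Leray spectral sequence
\begin{equation}\label{eq:leray}
E_2^{p,q}=H^p(Y,\HH^q)\Longrightarrow H^{p+q}(X,\FF),
\end{equation}
whose abutment vanishes in positive degrees.

\begin{prop}\label{prop:acyclic}
The discriminant $\Delta$ is empty, a point, or a connected and simply
connected curve.
\end{prop}

\begin{proof}
Assume that $\Delta\neq\emptyset$, and let $m$ be the value of $d$ on
$Y^\circ$. By Lemma~\ref{lem:drop} we have $d<m$ on $\Delta$, and in
particular $m>0$. A local system of rank one over $\FF$ is constant, so
Lemma~\ref{lem:sheaves} gives
\[
\HH^m=j_!\FF\qquad\text{and}\qquad\HH^q=0\ \text{ for }q>m,
\]
where $j$ is the inclusion of $Y^\circ$. Moreover $E_2^{p,q}=0$ for
$p>2$ by Artin's theorem. Hence all the differentials of
\eqref{eq:leray} which start or end at $E^{1,m}$ or $E^{2,m}$ vanish.
It follows that
\[
H^1(Y,\Delta;\FF)=E_2^{1,m}=0,\qquad H^2(Y,\Delta;\FF)=E_2^{2,m}=0.
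\]
Since $Y$ is contractible, $\Delta$ is connected and
$H^1(\Delta,\FF)=0$. An affine curve has the homotopy type of a finite
graph, so $\Delta$ is simply connected.
\end{proof}

\begin{prop}\label{prop:onepoint}
There is at most one stratum of dimension zero.
\end{prop}

\begin{proof}
We may assume that $\Delta$ is a curve, and we choose coordinates as in
Theorem~\ref{thm:LZ}. Let $\RR_{>0}$ act by scaling $b$ in case (I), and
with the given weights in case (II). In both cases the action preserves
$\Delta$, and its fixed points lie on $\Delta$. Lemma~\ref{lem:conic}
shows that $j_!(\HH^q|_{Y^\circ})$ has no cohomology. Therefore
$E_2^{p,q}=H^p(\Delta,\HH^q)$. These groups vanish for $p>1$, so
\eqref{eq:leray} degenerates and
\begin{equation}\label{eq:vanishing}
H^1(\Delta,\HH^q)=0\qquad\text{for all }q>0.
\end{equation}

Call a point \emph{special} if it is a stratum. Let $\Delta_i$ be the
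irreducible components of $\Delta$, let $S_i\subset\Delta_i$ be the set
of special points, and let $d_i$ be the value of $d$ on the stratum
$\Delta_i\setminus S_i$. Distinct components meet only at special
points, and $\Delta$ is connected. So it suffices to prove that
$|S_i|\le1$ for all $i$.

Suppose that the set $I=\{i:|S_i|\ge2\}$ is not empty, and put
$\Delta'=\bigcup_{i\in I}\Delta_i$. By connectedness, $|S_i|=1$ for
$i\notin I$. Such a component cannot join two distinct special points,
so $\Delta'$ contains all the special points. For $i\notin I$, the pair
$(\Delta_i,S_i)$ is homeomorphic to $(\CC,0)$. By Lemma~\ref{lem:conic},
the extension by zero of a local system on $\Delta_i\setminus S_i$ then
has no cohomology. Hence
\[
H^1(\Delta,\HH^q)=H^1(\Delta',\HH^q)\qquad\text{for all }q.
\]
Take $q=\max_{i\in I}d_i$. By Lemma~\ref{lem:drop}, $d<q$ at every
special point, and in particular $q>0$. By Lemma~\ref{lem:sheaves}, the
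sheaf $\HH^q|_{\Delta'}$ is the extension by zero of the constant sheaf
$\FF$ on the union of the strata $\Delta_i\setminus S_i$ with $i\in I$
and $d_i=q$. Thus
\[
H^1(\Delta',\HH^q)=\bigoplus_{i\in I,\ d_i=q}H^1(\Delta_i,S_i;\FF)
=\bigoplus_{i\in I,\ d_i=q}\FF^{\,|S_i|-1}\neq0,
\]
which contradicts \eqref{eq:vanishing}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}\label{subsec:proof}

\begin{proof}[Proof of \textup{(1)}]
The discriminant is defined over $k$. So is the zero-dimensional
stratum, if there is one, because it is unique. If $\Delta$ is empty, a
point or a smooth curve, there are therefore coordinates on
$Y\simeq\Af^2_k$ in which $\Delta$ is empty, the origin or an axis, and
in which any zero-dimensional stratum is the origin. Scalar
multiplication then has the required properties.

Otherwise $\Delta$ is a curve with exactly one singular point $v$, and
the strata are $\{v\}$, the components of $\Delta\setminus\{v\}$ and
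$Y^\circ$. A curve of type (I) with one singular point is a coordinate
cross. So Theorem~\ref{thm:LZ} provides in all cases a $\GM$-action over
$\CC$ which preserves $\Delta$ and contracts $Y$ to $v$. Let $S$ be a
maximal torus, defined over $k$, of the algebraic group
$\operatorname{Aut}(Y,\Delta)$. Since maximal tori are conjugate over
$\CC$, some cocharacter $\lambda$ of $S$ contracts $Y$ to $v$. If
$k=\RR$, the same holds for $\bar\lambda$, and hence for the real
cocharacter $\lambda+\bar\lambda$. As $\GM$ is connected, it preserves
every stratum.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
By (1), Lemma~\ref{lem:conic} applies to the sheaves $\HH^q$ themselves.
So $E_2^{p,q}=0$ for $p>0$, and the stalk of $\HH^q$ at $v$ is
$H^q(X,\FF)$. Lemma~\ref{lem:sheaves} gives $d(v)=0$. As $G$ is
connected, the closed orbit over $v$ is a single point $x_0$, which is
defined over $k$.

The map $\pi$ embeds the smooth variety $X^G$ in $Y$, with image the
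closed union of strata $\{d=0\}$. So $X^G$ has a $\GM$-action over $k$
which contracts it to a $k$-point. Its coordinate ring is regular and
positively graded, hence is a polynomial ring.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
The slice theorem at $x_0$ identifies the complete local rings of
$(Y,v)$ and $(V\git G,0)$ with the same ring $R$, compatibly with the
strata and their slice representations. In particular $V\git G$ is a
plane. On both sides the stratification is invariant under a contracting
$\GM$-action. So we only need an isomorphism $(Y,v)\simeq(V\git G,0)$
which matches the components of the two discriminants in the same way as
the formal isomorphism does. This is clear if $\Delta$ is empty, a
point, a smooth curve or a curve with a node at $v$, since the two
discriminants are then both empty, the origin, an axis or a coordinate
cross.

In the remaining cases, let $a,b$ be homogeneous coordinates on $Y$ of
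weights $w_1\le w_2$, and let $F$ be a reduced homogeneous equation of
$\Delta$, of weight $e$. Then $e>w_1+w_2$. Indeed, otherwise $F$, which
has no linear term, would be a quadratic form or a combination of $ab$
and a power of $a$, and it would be non-reduced or define a node. Let
$\theta$ and $\theta'$ be the derivations of $R$ given by the gradings
of $\OO(Y)$ and $\OO(V\git G)$. Both preserve the ideal $(F)$. Since
$\theta F=eF$ and $(F_a,F_b)$ is a regular sequence, we can write
\[
\theta'=\alpha\,\theta+\beta\,(F_b\partial_a-F_a\partial_b),
\qquad\alpha,\beta\in R.
\]
The last derivation raises weights by $e-w_1-w_2>0$. So $\theta'$
preserves the filtration of $R$ by $\theta$-weight, and acts on its
$l$-th graded piece by the scalar $\alpha(0)\,l$. As $\theta'$ is
diagonalizable with positive eigenvalues on the quotients of the maximal
ideal by its powers, we have $\alpha(0)>0$, and the filtrations defined
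by $\theta$ and $\theta'$ agree up to renumbering. Passing to associated
graded rings gives an isomorphism $\OO(V\git G)\simeq\OO(Y)$. The
homogeneous equations of two corresponding components differ by a unit
of $R$, so this isomorphism identifies them up to a scalar.

Finally we compare $X$ and $V$ over $Y\setminus\{v\}$. Over $Y^\circ$
they are \'etale locally trivial bundles with the same fibre. Along a
one-dimensional stratum, \eqref{eq:model} shows that each of them is
locally the pull-back of $f:G\times^LU\to\Af^1$ by a local equation of
$\Delta$. The ratio of the two equations is a unit. \'Etale locally it
has a root of order $\deg f$, and scaling $U$ by this root gives the
required isomorphism.
\end{proof}

\subsection{Fixed points of arbitrary reductive groups}
\label{subsec:fixed}

\begin{thm}\label{thm:fixed}
Let a reductive $k$-group $G$ act on a form $X$ of $\Af^n$, with
$\dim X\git G\le2$. Then $X^G\simeq\Af^r_k$ for some $r\le2$. In
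particular, $G$ has a fixed point in $X(k)$.
\end{thm}

\begin{proof}
Forms of $\Af^r$ are trivial for $r\le2$, so we may assume that $k=\CC$.
The fixed locus of a finite group acting on such a space is again an
affine space. Since $X\git G^0$ is finite over $X\git G$, we may also
assume that $G$ is connected.

Let $C$ be the identity component of the centre of $G$. Then $X_1=X^C$
is a smooth acyclic affine variety on which the semisimple group $G/C$
acts. Its fixed locus is $X^G$, and its quotient $X_1\git G$ is a closed
subvariety of $X\git G$. If $\dim X_1\git G\le1$, we conclude by
Theorem~\ref{thm:known}~(i).

Otherwise $X_1\git G=X\git G$, and this surface has the form
$\Af^2/\Gamma$ by Theorem~\ref{thm:known}~(ii). Moreover $X_1$ contains
every closed orbit of $X$. After embedding $X$ in a representation, the
varieties $X$ and $X_1$ thus have the same Kempf--Ness set, and both
retract onto it by deformation \cite{Ne85,Sc89}. So $X_1$ is
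contractible, and Theorem~\ref{thm:structure}~(2) applies to the action
of $G/C$ on $X_1$.
\end{proof}

\section{A linearization criterion}\label{sec:linear}

\subsection{Admissible representations}

Let $V$ be a representation of $G$ whose general orbit is closed, and
let $H$ be the stabilizer of a general point. The group $N=N_G(H)/H$
acts on $V^H$ with trivial general stabilizer, and
$V^H\git N\simeq V\git G$ by the theorem of Luna and Richardson
\cite{LR79}. We call a vector field \emph{vertical} if it annihilates
the invariant functions.

\begin{defn}\label{def:admissible}
A representation $V$ is \emph{admissible} if, over $\CC$:
\begin{enumerate}[(i)]
\item its general orbit is closed;
\item the identity component $T$ of $N$ is a torus, possibly trivial;
\item every vertical $N$-invariant polynomial vector field on $V^H$ is
the restriction of a $G$-invariant polynomial vector field on $V$.
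\end{enumerate}
\end{defn}

The extension in (iii) is automatically vertical. So (iii) says that the
restriction map between the $\OO(V\git G)$-modules of vertical invariant
vector fields is surjective. This property is preserved by \'etale base
change on the quotient.

\subsection{Lifting the cone structure}

\begin{thm}\label{thm:linear}
Let a connected reductive $k$-group $G$ with anisotropic centre act on a
form $X$ of $\Af^n$, with $\dim X\git G=2$. If the tangent
representation $V$ at a fixed $k$-point is admissible, then $X$ is
equivariantly isomorphic to $V$ over $k$.
\end{thm}

\begin{proof}
We use the notation of Theorem~\ref{thm:structure}. Since $X^G(k)$ is
connected, we may assume that $V=T_{x_0}X$. Let $\theta$ be the vector
field which generates the contracting $\GM$-action on $Y$. We call a
vector field \emph{integrable} if a positive integral multiple of it
generates a $\GM$-action.

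Every slice representation of $X$ occurs in $V$. Hence the fibres of
$X^\circ\to Y^\circ$ are orbits isomorphic to $G/H$, and
$Z^\circ=Z\cap X^\circ$ is dense in the smooth variety $Z=X^H$. By
\cite{Lu73,LR79}, the map $Z^\circ\to Y^\circ$ is a principal $N$-bundle
and
\begin{equation}\label{eq:LR}
X^\circ\simeq G\times^{N_G(H)}Z^\circ .
\end{equation}
So $G$-invariant vector fields on $X^\circ$ correspond bijectively, by
restriction, to $N$-invariant vector fields on $Z^\circ$. The same holds
for commuting $\GM$-actions. The normal variety $\widetilde Y=Z\git T$
is finite over $Y$ \cite{Lu75}, and each of its components dominates
$Y$. By the slice theorem at $x_0$ it has only one point over $v$. Thus
$\widetilde Y$ and $Z$ are irreducible. The part $\widetilde Y^\circ$ of
$\widetilde Y$ over $Y^\circ$ is an \'etale Galois cover with group
$N/T$, and $Z^\circ\to\widetilde Y^\circ$ is a principal $T$-bundle.

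\smallskip
\emph{Step 1: $\theta$ lifts to an integrable $G$-invariant vector field
$\tilde\theta$ on $X^\circ$, defined over $k$.}
After composition with an isogeny of $\GM$, the action on $Y^\circ$
lifts to the finite \'etale cover $\widetilde Y^\circ$, and it extends
to the normalization $\widetilde Y$. Line bundles on a normal
$\GM$-variety are linearizable \cite{KKLV89}, so the action lifts
further to $Z^\circ$, commuting with $T$. Thus the set $\mathcal L$ of
integrable $T$-invariant lifts of $\theta$ to $Z^\circ$ is not empty.

Two such lifts of the same $\GM$-action on $\widetilde Y^\circ$ differ
by a morphism $\GM\times\widetilde Y^\circ\to T$ which is trivial on
$\{1\}\times\widetilde Y^\circ$. A unit on $\GM\times\widetilde Y^\circ$
is the product of a character of $\GM$ and a unit on
$\widetilde Y^\circ$, so this morphism is a cocharacter of $T$.
Conversely, any lift can be twisted by a cocharacter. Hence $\mathcal L$
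is an affine space under $\operatorname{Hom}(\GM,T)\otimes\QQ$. The
finite group $N/T$ acts on it by affine maps, so its fixed points form a
non-empty affine subspace. By \eqref{eq:LR}, this subspace is the set of
integrable $G$-invariant lifts of $\theta$ to $X^\circ$. If $k=\RR$ it
is stable under conjugation, and the midpoint of two conjugate elements
is real.

\smallskip
\emph{Step 2: the restriction of $\tilde\theta$ to $Z^\circ$ has no pole
along a prime divisor $D\subset Z$ which dominates a curve in $\Delta$.}
Here $\Delta$ is a curve, so $Z^\circ$ is affine. The divisor $D$ is
$T$-stable, and its image in $\widetilde Y$ is a $\GM$-stable curve $E$.
On $\CC(\widetilde Y)$, the valuation $\ord_D$ is a multiple of
$\ord_E$, and is therefore $\GM$-invariant. For a character $\chi$ of
$T$, the weight space $\OO(Z^\circ)_\chi$ has rank one over
$\OO(\widetilde Y^\circ)$ and contains an eigenvector $e_\chi$ of $\GM$.
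Its elements have the form $h\,e_\chi$ with $h\in\CC(\widetilde Y)$, so
$\ord_D$ is $\GM$-invariant on it. The order along $D$ of a function is
the minimum of the orders of its $T$-homogeneous components. Hence
\[
\{h\in\OO(Z^\circ):\ord_Dh\ge0\}
\]
is stable under $\GM$, and so under $\tilde\theta$. This ring contains
$\OO(Z)$, which proves the assertion.

\smallskip
\emph{Step 3: $\tilde\theta$ is regular on $X$.}
By Lemma~\ref{lem:divisors}, a prime divisor in $X\setminus X^\circ$
maps onto a curve in $\Delta$. So it suffices to check regularity over
an \'etale neighbourhood $Y'$ of a general point of such a curve. By
Step~2, we can choose $Y'$ so that $\tilde\theta|_{Z^\circ}$ extends
regularly to $Z'=Z\times_YY'$. We can also assume that $X'=X\times_YY'$
is an \'etale base change both of $V$ and of the model \eqref{eq:model}.

Since $\theta$ is tangent to $\Delta$, we have
$\theta=\alpha f\partial_f+\beta\partial_s$ with
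$\alpha,\beta\in\OO(Y')$. If $\varepsilon$ is the Euler vector field of
$U$, then
\[
\eta=\frac{\alpha}{\deg f}\,\varepsilon+\beta\,\partial_s
\]
is a regular $G$-invariant lift of $\theta$ to $X'$. The restriction of
$\tilde\theta-\eta$ to $Z'$ is regular, vertical and $N$-invariant. By
Definition~\ref{def:admissible}~(iii), it is the restriction of a
regular $G$-invariant vector field $\xi$ on $X'$. By \eqref{eq:LR} we
have $\tilde\theta=\eta+\xi$ over $Y^\circ$, so $\tilde\theta$ is
regular on $X'$.

\smallskip
\emph{Step 4: conclusion.}
By Step~3, $\OO(X)$ is a graded subalgebra of $\OO(X^\circ)$ for the
grading defined by a multiple of $\tilde\theta$. So
$\widehat G=G\times\GM$ acts on $X$ over $k$. It fixes $x_0$, and its
only invariants are the constants, because $\GM$ contracts $Y$. Let
$\mathfrak m$ be the ideal of $x_0$. A $\widehat G$-equivariant
splitting of $\mathfrak m\to\mathfrak m/\mathfrak m^2$ over $k$ gives a
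$\widehat G$-equivariant $k$-morphism $\Phi:X\to V$ which sends $x_0$ to
$0$ and is \'etale there. By Luna's fundamental lemma \cite{Lu73}, the
map from the point $X\git\widehat G$ to $V\git\widehat G$ is \'etale,
and $X$ is the corresponding base change of $V$. So $V\git\widehat G$ is
a point and $\Phi$ is an isomorphism.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Finite Weyl groups and compact tori}

\begin{cor}\label{cor:easy}
Let a connected reductive $k$-group $G$ with anisotropic centre act on a
form $X$ of $\Af^n$, with two-dimensional quotient and tangent
representation $V$. Then $X$ is equivariantly isomorphic to $V$ over $k$
in each of the following cases:
\begin{enumerate}[(a)]
\item the general orbit in $V$ is closed and $\dim V^H=2$;
\item $k=\RR$ and $G$ is a compact torus.
\end{enumerate}
In particular, $X\simeq\Af^n_k$ in these cases.
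\end{cor}

\begin{proof}
We check that $V$ is admissible. In case (a) the group $N$ is finite,
and $V^H$ has no non-zero vertical vector field. In case (b) the weights
of $V$ come in opposite pairs, so the general orbit is closed. The group
$H$ is the kernel of the representation, so $V^H=V$ and $N=G/H$.
\end{proof}

\begin{example}
Case (a) applies to the adjoint representations of $\SL_3$, $\Sp_4$ and
$G_2$, to binary quartics and ternary cubics, and to the
$26$-dimensional representation of $F_4$. An action on a form of affine
space which has one of these representations as a tangent space at a
fixed point is therefore linearizable, over $\CC$ and for every real
form of the group. Case (b) recovers the linearization of circle actions
in dimension three \cite{KR13}. It also shows that every effective
action of $\mathbb S^1\times\mathbb S^1$ on a real form of $\Af^4$ is
linearizable.
\end{example}

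\subsection{Compact groups in cohomogeneity two}

A compact Lie group $K$ is the real locus of a real reductive group $G$,
in which it is Zariski dense. If $G$ acts on a smooth affine real
variety $X$ with real points, then $\dim X\git G$ is the
\emph{cohomogeneity}, that is, the codimension of a general $K$-orbit in
$X(\RR)$.

\begin{thm}\label{thm:compact}
Let a connected compact Lie group $K$ act algebraically, with
cohomogeneity two, on a real form $X$ of $\Af^n$. Then $K$ fixes a real
point. If the tangent representation $V$ at this point is irreducible
over $\RR$, then $X$ is equivariantly isomorphic to $V$ as a real
algebraic variety.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:fixed} and \ref{thm:linear}, it suffices to show
that $V$ is admissible. The complex orbits of real vectors are closed,
so condition (i) holds. For the other two conditions we may work with
the real points of $V$, $H$ and $N$.

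Representations of cohomogeneity two are polar, and the irreducible ones
are classified in \cite{HL71,Da85,EH99}. They are the isotropy
representations of the irreducible symmetric spaces of rank two, and
their restrictions to certain subgroups with the same orbits. Up to the
kernel of the action, they appear in the following tables, where each of
the last three groups on the right may also be enlarged by the scalars
$\mathrm U(1)$. In this proof $\Sp(m)$ is the compact group of rank $m$,
and $A.2$ denotes an extension of $\ZZ/2$ by $A$.

\medskip
{\footnotesize
\begin{center}
\begin{tabular}{lll}
$K$ & $V$ & $H$\\ \hline
$\SO(3)$ & $\RR^5$ & $(\ZZ/2)^2$\\
$\SO(4)$ & $\RR^8$ & $(\ZZ/2)^2$\\
$\SU(3)$, $\SO(5)$, $G_2$ & adjoint & $\mathrm U(1)^2$\\
$\Sp(3)$ & $\RR^{14}$ & $\Sp(1)^3$\\
$F_4$ & $\RR^{26}$ & $\Spin(8)$\\
$\Sp(2)\times\Sp(m)$ & $\RR^{8m}$ & $\Sp(1)^2\times\Sp(m-2)$
\end{tabular}
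\quad
\begin{tabular}{lll}
$K$ & $V$ & $H$\\ \hline
$\SO(2)\times\SO(m)$ & $\CC^m$ & $\SO(m-2).2$\\
$\SO(2)\times G_2$ & $\CC^7$ & $\SU(2).2$\\
$\SO(2)\times\Spin(7)$ & $\CC^8$ & $\SU(3).2$\\
$\SU(2)\times\SU(m)$ & $\CC^{2m}$ & $\mathrm U(1)\times\SU(m-2)$\\
$\SU(5)$ & $\Lambda^2\CC^5$ & $\SU(2)^2$\\
$\Spin(10)$ & $\CC^{16}$ & $\SU(4)$
\end{tabular}
\end{center}}
\medskip

\noindent Here $m\ge2$ on the left and $m\ge3$ on the right. The group
$H$ fixes a Cartan plane $\mathfrak a$ of the symmetric space. Restricting
$V$ to $H$, one finds that $V^H=\mathfrak a$ on the left, and then
Corollary~\ref{cor:easy}~(a) applies.

On the right, the symmetric space is Hermitian and $K$ acts
complex-linearly. Restricting $V$ to $H$ now gives
$V^H=\mathfrak a\oplus i\mathfrak a\simeq\CC^2$. In the first three
lines, $H^0$ is the stabilizer of an orthonormal pair of real vectors
$e_1,e_2$, and $V^H=\CC e_1\oplus\CC e_2$. (For $\SO(3)$ and $G_2$, the
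group $H^0$ also fixes the cross product $e_1\times e_2$, but the other
component of $H$ changes its sign.) In the fourth line, $V^H$ consists
of the diagonal $2\times m$ matrices. In the fifth, it is spanned by
$e_1\wedge e_2$ and $e_3\wedge e_4$. In the sixth, $V$ splits under
$\SU(4)$ into irreducible summands of dimensions $1,1,6,4,4$.

The invariants of a Hermitian isotropy representation of rank two are
generated by polynomials $p$ and $q$ whose restrictions to
$\mathfrak a\oplus i\mathfrak a$, in suitable unitary coordinates, are
\[
p=\lambda_1+\lambda_2,\qquad q=\lambda_1^2+\lambda_2^2,
\qquad\text{where }\lambda_j=|z_j|^2 .
\]
The group $N$ acts complex-linearly on $V^H$ and preserves $p$ and $q$,
so it consists of unitary monomial matrices. Since $p$ and $q$ separate
its orbits, it is the full group $\mathrm U(1)^2\rtimes\ZZ/2$ of such
matrices. This proves (ii). The vertical $N$-invariant vector fields on
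$V^H$ are the maps
\[
(z_1,z_2)\longmapsto
\bigl(i\,h(\lambda_1,\lambda_2)z_1,\ i\,h(\lambda_2,\lambda_1)z_2\bigr),
\qquad h\in\RR[\lambda_1,\lambda_2].
\]
As a module over $\RR[p,q]$, they are generated by those with $h=1$ and
$h=\lambda_1$. These two are the restrictions of the $K$-invariant
vector fields $\frac i2\nabla p$ and $\frac i4\nabla q$ on $V$, which
proves (iii).
\end{proof}

\subsection{The scope of the results}\label{subsec:limits}

\begin{example}
The dimension of the quotient cannot be raised in
Theorem~\ref{thm:linear}. Indeed, every real representation of the
circle is admissible, and there are non-linearizable circle actions on
$\Af^4_\RR$ \cite{FM04,MJ}; see also \cite[\S4.2]{DL}.
\end{example}

\begin{example}
The hypothesis on the centre cannot be removed from
Theorem~\ref{thm:structure}. The Russell cubic
$\{x+x^2y+z^2+t^3=0\}$ is smooth and contractible, and $\GM$ acts on it
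with weights $(6,-6,3,2)$ \cite{KR97}. Its quotient is the plane with
coordinates $a=xy$ and $b=yz^2$. The discriminant is the curve
$b(a+a^2+b)=0$, whose two components meet twice.
\end{example}

\begin{rem}
Three questions are left open here. We do not treat fixed points for
three-dimensional quotients. When the centre is anisotropic but $V$ is
not admissible, Theorem~\ref{thm:structure}~(3) presents $X$ as a
twisted form of $V$ over the punctured plane, and we do not determine
which twists occur. Finally, for groups with a split central torus we
prove only the existence of fixed points. Linearization of the actions
of $\GM^2$ on $\Af^4$ would imply that the cylinder over the Russell
cubic is not an affine space, which is not known \cite{ADWW26}.
\end{rem}

\end{document}
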